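\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\abs}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ind}{ind}

\title{Profile polytopes of intersecting $k$-Sperner families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all extreme points of the profile polytope of intersecting $k$-Sperner families, for every $n$ and $k$, both for subsets of an $n$-element set and for subspaces of $\mathbb{F}_q^n$. This solves the problem of maximizing an arbitrary rank-dependent weight over such families. For sets, the polytope was found by P.~L.~Erd\H{o}s, Frankl and Katona for antichains and for families with no restriction on chains, and Gerbner solved the unweighted problem for every $k$. The proof bounds the profile of any such family by the expected profile of a random family made of stars and their complements. As applications, we find the largest size of an intersecting $k$-Sperner family of subspaces and prove a vector space version of the Greene--Katona--Kleitman inequality.
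\end{abstract}

\section{Introduction}

Throughout, $n\ge 2$ and $k\ge 1$ are integers, $[n]=\{1,\dots,n\}$, and $q$ is either $1$ or a prime power. If $q=1$, then $\LL$ is the lattice of subsets of $[n]$. Otherwise it is the lattice of subspaces of $\mathbb{F}_q^n$. We write $\rk F$ for the size or dimension of $F\in\LL$. The elements of rank $i$ form the \emph{level} $\LL_i$, and those of rank $1$ are called \emph{points}. A family $\F\subseteq\LL$ is \emph{intersecting} if $\rk(F\cap G)\ge 1$ for all $F,G\in\F$, including $F=G$. It is \emph{$k$-Sperner} if none of its chains has more than $k$ members. A $1$-Sperner family is an \emph{antichain}.

For real $y$, let $[y]_q=(q^y-1)/(q-1)$ if $q>1$, and let $[y]_1=y$. For an integer $\ell\ge0$ put
\[
\gb{y}{\ell}=\frac{[y]_q[y-1]_q\cdots[y-\ell+1]_q}{[\ell]_q[\ell-1]_q\cdots[1]_q},
\]
and let this be $0$ for $\ell<0$. Fix a point $x$. The members of $\LL_i$ containing $x$ form the \emph{star} on level $i$, and the remaining members form the \emph{co-star}. The sizes of the level, the star and the co-star are
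\[
N_i=\gb{n}{i},\qquad s_i=\gb{n-1}{i-1},\qquad c_i=N_i-s_i=q^i\gb{n-1}{i}.
\]

The theorem of Erd\H{o}s, Ko and Rado \cite{EKR} says that for $q=1$ and $i\le n/2$ an intersecting subfamily of $\LL_i$ has at most $s_i$ members. Milner \cite{Milner} found the largest size of an intersecting antichain of sets. These results were later strengthened to weighted inequalities.

\begin{theorem}[Bollob\'as \cite{Bollobas}; Greene, Katona, Kleitman \cite{GKK}]
\label{thm:classical}
Let $q=1$ and let $\F$ be an intersecting antichain with $f_i$ members of size $i$. Then
\[
\sum_{1\le i\le n/2}\frac{f_i}{s_i}\le 1
\qquad\text{and}\qquad
\sum_{1\le i\le n/2}\frac{f_i}{N_{i-1}}+\sum_{n/2<i\le n}\frac{f_i}{N_i}\le 1.
\]
\end{theorem}

P.~L.~Erd\H{o}s, Frankl and Katona \cite{EFK1} introduced a way to treat all inequalities of this kind at once. The \emph{profile} of an intersecting family $\F$ is the vector $(f_1,\dots,f_n)$, where $f_i=\abs{\F\cap\LL_i}$. The convex hull of the profiles of a class of families is its \emph{profile polytope}. Any weight $\sum_i w_if_i$ attains its maximum over the class at an extreme point of this polytope. We denote the profile polytope of the intersecting $k$-Sperner families in $\LL$ by $P_q(n,k)$.

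\begin{theorem}[Erd\H{o}s, Frankl, Katona \cite{EFK1}]
\label{thm:EFK}
The extreme points of $P_1(n,1)$ are the profiles of the following families: the empty family; a full level $j>n/2$; the star on a level $1\le i\le n/2$; and the star on a level $i\le n/2$ together with the co-star on a level $j$, where $n-i<j<n$.
\end{theorem}

When $k\ge n$, the condition on chains is void. In this case the polytope was determined in \cite{EFK2} for sets, and by Gerbner and Patk\'os \cite{GP} for subspaces. The polytope of $k$-Sperner families with no intersection condition is also given in \cite{EFK2}. Further classes are treated in \cite{EE,Engel,GerbnerNT}. For intersecting $k$-Sperner families with general $k$, Gerbner \cite{Gerbner} solved the case of constant weights, in a paper which also determines the polytopes of the complement-free and the self-complementary $k$-Sperner families.

\begin{theorem}[Gerbner \cite{Gerbner}]
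\label{thm:Gerbner}
Let $q=1$. The largest size of an intersecting $k$-Sperner family is
\[
M_q(n,k)=
\begin{cases}
\sum\limits_{i=(n+1)/2}^{(n-1)/2+k}N_i, & \text{if $n$ is odd,}\\[3mm]
s_{n/2}+\sum\limits_{i=n/2+1}^{n/2+k-1}N_i+c_{n/2+k}, & \text{if $n$ is even.}
\end{cases}
\]
\end{theorem}

We use the same formula to define $M_q(n,k)$ for $q>1$. For subspaces, Wang \cite{Wang} proved the analogue of the first inequality of Theorem~\ref{thm:classical}. Liu, Yu, Feng and Li \cite{LYFL} applied it to intersecting $k$-Sperner families whose members have dimension at most $n/2$. Analogues of Milner's theorem can be found in \cite{FT,SZ}. To our knowledge, apart from the case $k\ge n$, the polytope $P_q(n,k)$ has been determined only for $q=k=1$.

We determine it for all $q$, $n$ and $k$. For pairwise disjoint sets $I,J,K\subseteq[n]$, let $\h(I,J,K)$ consist of the stars on the levels in $I$, the co-stars on the levels in $J$, and the full levels in $K$. All stars and co-stars are taken with respect to the same point $x$.

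\begin{definition}
A triple $(I,J,K)$ of pairwise disjoint subsets of $[n]$ is \emph{admissible} if $\abs{I}+\abs{K}\le k$ and one of the following holds:
\begin{itemize}
\item $I=J=\emptyset$, and every element of $K$ is larger than $n/2$;
\item $I\ne\emptyset$, and the number $m=\min I$ satisfies
\[
m\le n/2,\qquad I\subseteq\{m,\dots,n-m\},\qquad J\cup K\subseteq\{n-m+1,\dots,n\}.
\]
Moreover, $n\notin J$, $\abs{J}\le\abs{I}$, and $J=\emptyset$ unless $\abs{I}+\abs{K}=k$.
\end{itemize}
\end{definition}

\begin{theorem}
\label{thm:main}
For all $q$, $n$ and $k$, the extreme points of $P_q(n,k)$ are exactly the profiles of the families $\h(I,J,K)$ with $(I,J,K)$ admissible.
\end{theorem}

For $q=k=1$ this is Theorem~\ref{thm:EFK}. For $k\ge n$ we always have $J=\emptyset$, and we recover the results of \cite{EFK2,GP} on intersecting families.

\begin{note}
An intersecting $k$-Sperner family is a union of $k$ intersecting antichains, so
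\[
P_q(n,k)\subseteq kP_q(n,1)\cap P_q(n,n).
\]
This inclusion can be strict, so the two known cases do not describe the general one. Let $q=1$, $k=2$, $n\ge7$ and $j=n-3$. Theorem~\ref{thm:main} shows that
\[
\frac{f_1}{s_1}+\frac{f_2}{s_2}+\frac{f_3}{s_3}+\frac{f_j}{s_j}\le 2
\]
on $P_1(n,2)$. Indeed, at an extreme point the left side is at most $\abs{I}$ if $I$ meets $\{1,2,3\}$, and at most $N_j/s_j<2$ otherwise. Now take the vector whose only nonzero entries are $s_1/2$, $s_2/2$, $s_3/2$ and $N_j/2$, in positions $1,2,3$ and $j$. It violates the inequality, although it belongs to both $2P_1(n,1)$ and $P_1(n,n)$.
\end{note}

As consequences, we extend Theorem~\ref{thm:Gerbner} and the second inequality of Theorem~\ref{thm:classical} to subspaces.

\begin{theorem}
\label{thm:size}
For all $q$, $n$ and $k$, the largest size of an intersecting $k$-Sperner family in $\LL$ is $M_q(n,k)$.
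\end{theorem}

\begin{theorem}
\label{thm:gkk}
Let $\F\subseteq\LL$ be an intersecting $k$-Sperner family. Then
\[
\sum_{\substack{F\in\F\\ \rk F\le n/2}}\frac{1}{\gb{n}{\rk F-1}}
+\sum_{\substack{F\in\F\\ \rk F> n/2}}\frac{1}{\gb{n}{\rk F}}\le k.
\]
\end{theorem}

In Section~\ref{sec:shadows} we introduce a measure of size that can be compared across levels, and prove two inequalities for it. Section~\ref{sec:decomp} contains the main step, in which an arbitrary family is compared with a random union of stars and co-stars. In Section~\ref{sec:extreme} we identify the extreme points and finish the proof of Theorem~\ref{thm:main}. Theorems~\ref{thm:size} and~\ref{thm:gkk} are proved in Section~\ref{sec:applications}.

\section{Shadows and complementary levels}
\label{sec:shadows}

For $\A\subseteq\LL_i$, let $\nabla\A$ be the family of members of $\LL_{i+1}$ which contain a member of $\A$. Let $\Delta\A$ be the family of members of $\LL_{i-1}$ which are contained in a member of $\A$. We will use Lov\'asz's form of the Kruskal--Katona theorem and its analogue for subspaces.

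\begin{theorem}[Lov\'asz \cite{Lovasz}; Chowdhury, Patk\'os \cite{CP}]
\label{thm:shadow}
Let $1\le\ell\le n$ and $\A\subseteq\LL_\ell$. If $\abs{\A}=\gb{y}{\ell}$ for a real number $y\ge\ell$, then $\abs{\Delta\A}\ge\gb{y}{\ell-1}$.
\end{theorem}

For $1\le i\le n$ define $\psi_i\colon[0,2]\to[0,N_i]$ by
\[
\psi_i(\tau)=s_i\min\{\tau,1\}+c_i\max\{\tau-1,0\}.
\]
This function is continuous and nondecreasing, and it is strictly increasing if $i<n$. The \emph{index} of a family $\A\subseteq\LL_i$, denoted by $\ind\A$, is the largest $\tau\in[0,2]$ with $\psi_i(\tau)=\abs{\A}$. Thus, for $i<n$, the empty family, the star and the full level have index $0$, $1$ and $2$, respectively. We also give the empty subfamily of $\LL_0$ index $0$.

\begin{lemma}
\label{lem:shadow}
Let $2\le i\le n$ and $\A\subseteq\LL_{i-1}$. Then $\abs{\nabla\A}\ge\psi_i(\ind\A)$. Consequently, $\ind\nabla\A\ge\ind\A$.
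\end{lemma}

\begin{proof}
The statement is clear if $\A$ is empty or $i=n$. Otherwise, put $\ell=n-i+1\ge2$. Passing to complements if $q=1$, and to annihilators if $q>1$, turns $\A$ into a family of rank $\ell$ and $\nabla\A$ into its lower shadow.

Write $t=[y]_q$. Since $[y-j]_q=q^{-j}(t-[j]_q)$, there are positive constants $C$ and $C'$ such that
\[
\gb{y}{\ell-1}=g(t)=C\prod_{j=0}^{\ell-2}(t-[j]_q),
\qquad
\gb{y}{\ell}=f(t)=C'(t-[\ell-1]_q)\,g(t).
\]
For $t\ge[\ell-1]_q$ both functions are strictly increasing, and
\[
\frac{f'(t)}{g'(t)}=C'\left(t-[\ell-1]_q+\Bigg(\sum_{j=0}^{\ell-2}\frac1{t-[j]_q}\Bigg)^{-1}\right)
\]
is increasing in $t$. Therefore the function $G$ defined on $[0,\infty)$ by $G(f(t))=g(t)$ is concave. The values $y=\ell-1$, $y=n-1$ and $y=n$ give
\[
G(0)=1,\qquad G(s_{i-1})=s_i,\qquad G(N_{i-1})=N_i.
\]
Hence $G$ lies on or above the broken line through $(0,0)$, $(s_{i-1},s_i)$ and $(N_{i-1},N_i)$. In other words, $G(\psi_{i-1}(\tau))\ge\psi_i(\tau)$ for all $\tau\in[0,2]$. Theorem~\ref{thm:shadow} gives $\abs{\nabla\A}\ge G(\abs{\A})$, and the lemma follows.
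\end{proof}

The next inequality is trivial for sets, and for subspaces it follows from the theorem of Gerbner and Patk\'os \cite{GP}. We include a short averaging proof, in the spirit of Katona's cycle method \cite{Katona} and of the spread argument of Greene and Kleitman \cite{GK}.

\begin{lemma}
\label{lem:complement}
Let $\U\subseteq\LL$ be intersecting, with profile $(u_1,\dots,u_n)$. If $1\le i\le n/2$, then
\[
q^{n-i}u_i+u_{n-i}\le N_i.
\]
\end{lemma}

\begin{proof}
We first find $q^{n-i}$ elements of rank $i$ and one further element of rank $n-i$, such that any two of them have intersection of rank $0$. For $q=1$, take an $i$-set and its complement. For $q>1$, let $W$ be the field of order $q^{n-i}$, regarded as a vector space over $\mathbb{F}_q$, and let $E\subseteq W$ be a subspace of dimension $i$. Identify $\mathbb{F}_q^n$ with $E\times W$. The subspaces $\{(e,\lambda e):e\in E\}$ for $\lambda\in W$, together with $\{0\}\times W$, are as required.

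Apply to this configuration a uniformly random permutation of $[n]$ if $q=1$, and a uniformly random invertible linear map if $q>1$. The image of each element is uniformly distributed on its level, and at most one of the images lies in $\U$. Taking expectations, we get
\[
q^{n-i}\frac{u_i}{N_i}+\frac{u_{n-i}}{N_{n-i}}\le1.
\]
As $N_{n-i}=N_i$, this is the desired inequality.
\end{proof}

A family $\U\subseteq\LL$ is an \emph{upset} if every element containing a member of $\U$ belongs to $\U$. The last assertion of the following lemma is the Erd\H{o}s--Ko--Rado bound. Its derivation from a shadow theorem goes back to Daykin \cite{Daykin}; see \cite{CP} for subspaces.

\begin{lemma}
\label{lem:upset}
Let $\U$ be an intersecting upset, and let $\tau(i)=\ind(\U\cap\LL_i)$ for $0\le i\le n$. Then $\tau$ is nondecreasing, and for $1\le i\le n/2$ we have
\[
\tau(i)+\tau(n-i)\le2\qquad\text{and}\qquad\tau(i)\le1.
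\]
\end{lemma}

\begin{proof}
We have $\tau(0)=0$ and $\nabla(\U\cap\LL_{i-1})\subseteq\U\cap\LL_i$, so $\tau$ is nondecreasing by Lemma~\ref{lem:shadow}.

Let $1\le i\le n/2$ and suppose that $\tau(i)+\tau(n-i)>2$. Since $\tau(i)\le\tau(n-i)$, we have $\tau(n-i)>1$. Put $a=\min\{\tau(i),1\}$. Then $a+\tau(n-i)>2$. Using the identity $q^{n-i}s_i=c_{n-i}$, we obtain
\[
q^{n-i}u_i+u_{n-i}\ge c_{n-i}\,a+s_{n-i}+c_{n-i}\big(\tau(n-i)-1\big)>s_{n-i}+c_{n-i}=N_i,
\]
contrary to Lemma~\ref{lem:complement}. This proves the first inequality. The second follows from it because $\tau(i)\le\tau(n-i)$.
\end{proof}

\section{Unions of stars and co-stars}
\label{sec:decomp}

For $S\subseteq[n]$ and $T\subseteq[n-1]$, let $\G(S,T)$ be the union of the stars on the levels in $S$ and the co-stars on the levels in $T$. The sets $S$ and $T$ may overlap. The profile $v(S,T)$ of this family has coordinates
\[
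v(S,T)_i=s_i\mathbf{1}_{i\in S}+c_i\mathbf{1}_{i\in T}.
\]

\begin{definition}
The pair $(S,T)$ is \emph{feasible} if the following conditions hold:
\begin{itemize}
\item[(a)] $j>n/2$ for all $j\in T$;
\item[(b)] $i+j>n$ for all $i\in S$ and $j\in T$;
\item[(c)] for every integer $t$ with $0\le t\le n$,
\[
h(t):=\abs{\{j\in T:j\le t\}}+\abs{\{i\in S:i>t\}}\le k.
\]
\end{itemize}
\end{definition}

Deleting elements from $S$ or $T$ preserves feasibility.

\begin{lemma}
\label{lem:feasible}
If $(S,T)$ is feasible, then $\G(S,T)$ is intersecting and $k$-Sperner.
\end{lemma}

\begin{proof}
Consider two members of $\G(S,T)$. Either both contain $x$, or by (a) and (b) their ranks add up to more than $n$. In both cases they intersect.

In a chain, the members not containing $x$ precede those containing $x$. Let $t$ be the largest rank of a member of the chain not containing $x$, and let $t=0$ if there is no such member. Then the chain has at most $h(t)\le k$ members.
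\end{proof}

We now come to the main step. We split a family into $k$ antichains and record the indices of the upsets they generate. These sequences of indices will be rounded to a feasible pair. The difficulty is that two different antichains may be rounded to the same star or co-star, which would then be counted twice. The next lemma lowers the indices so that this cannot happen, while still leaving room for all members of the family.

\begin{lemma}
\label{lem:separate}
Let $\F$ be an intersecting $k$-Sperner family with profile $(f_1,\dots,f_n)$. There are nondecreasing functions $\sigma_1,\dots,\sigma_k\colon\{0,\dots,n\}\to[0,2]$, with $\sigma_r(0)=0$, which have the following properties:
\begin{itemize}
\item[(i)] $\sigma_{r+1}(i)\le\sigma_r(i-1)$ for $1\le r<k$ and $1\le i\le n$;
\item[(ii)] $\sigma_1(i)+\sigma_1(n-i)\le2$ and $\sigma_1(i)\le1$ for $1\le i\le n/2$;
\item[(iii)] for $1\le i\le n$,
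\[
f_i\le\sum_{r=1}^k\Big(\psi_i(\sigma_r(i))-\psi_i(\sigma_r(i-1))\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use the canonical partition into antichains (see Mirsky \cite{Mirsky}). Let $\F_r$ consist of those $F\in\F$ for which the longest chain of $\F$ with top element $F$ has exactly $r$ members. Then $\F=\F_1\cup\dots\cup\F_k$. Let $\U_r$ be the upset generated by $\F_r$. Each member of $\F_{r+1}$ contains a member of $\F_r$, so
\[
\U_1\supseteq\U_2\supseteq\dots\supseteq\U_k.
\]
These upsets are intersecting. Put $\tau_r(i)=\ind(\U_r\cap\LL_i)$. By Lemma~\ref{lem:upset}, each $\tau_r$ is nondecreasing, with $\tau_r(0)=0$.

Fix $1\le i\le n$ and $1\le a\le b\le k$. The members of $\F_a\cup\dots\cup\F_b$ of rank $i$ lie in $\U_a\cap\LL_i$. So do all members of $\nabla(\U_b\cap\LL_{i-1})$. These two families are disjoint. Indeed, an element of the latter properly contains a member of $\F_b$, so if it belongs to $\F$, then it belongs to some $\F_r$ with $r>b$. By Lemma~\ref{lem:shadow}, it follows that
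\begin{equation}
\label{eq:block}
\sum_{r=a}^b\abs{\F_r\cap\LL_i}\le\psi_i(\tau_a(i))-\psi_i(\tau_b(i-1)).
\end{equation}
For $i=1$ the lemma is not needed, since $\U_b\cap\LL_0=\emptyset$ and $\psi_1(0)=0$.

Define $\sigma_1=\tau_1$, and for $1\le r<k$ define
\[
\sigma_{r+1}(0)=0,\qquad
\sigma_{r+1}(i)=\min\{\tau_{r+1}(i),\,\sigma_r(i-1)\}\quad(1\le i\le n).
\]
By induction on $r$, each $\sigma_r$ is nondecreasing. Clearly $\sigma_r\le\tau_r$. Property (i) holds by definition, and property (ii) follows from Lemma~\ref{lem:upset}.

To prove (iii), fix $i$. Divide $\{1,\dots,k\}$ into blocks of consecutive integers, starting a new block at each $r$ for which $\sigma_r(i)=\tau_r(i)$. Note that a block starts at $r=1$. If $\{a,\dots,b\}$ is a block, then $\sigma_r(i)=\sigma_{r-1}(i-1)$ for $a<r\le b$. Hence the part of the sum in (iii) belonging to this block telescopes:
\begin{align*}
\sum_{r=a}^b\Big(\psi_i(\sigma_r(i))-\psi_i(\sigma_r(i-1))\Big)
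&=\psi_i(\tau_a(i))-\psi_i(\sigma_b(i-1))\\
&\ge\psi_i(\tau_a(i))-\psi_i(\tau_b(i-1)).
\end{align*}
Applying \eqref{eq:block} and summing over the blocks gives (iii).
\end{proof}

\begin{lemma}
\label{lem:hull}
The polytope $P_q(n,k)$ is the convex hull of the vectors $v(S,T)$ with $(S,T)$ feasible.
\end{lemma}

\begin{proof}
Let $Q$ be this convex hull. Lemma~\ref{lem:feasible} gives $Q\subseteq P_q(n,k)$. For the converse, let $\F$ be an intersecting $k$-Sperner family with profile $f$, and take $\sigma_1,\dots,\sigma_k$ from Lemma~\ref{lem:separate}. For $0<z<2$ define
\[
i_r(z)=\min\{i:\sigma_r(i)>z\},
\]
with $i_r(z)=\infty$ if there is no such $i$. For $1\le i\le n$ we have $i_r(z)=i$ precisely when $z\in[\sigma_r(i-1),\sigma_r(i))$. If $i_{r+1}(z)$ is finite, then property (i) gives $i_r(z)<i_{r+1}(z)$. So the finite values among $i_1(z),\dots,i_k(z)$ are distinct.

Choose $\theta$ uniformly at random from $(0,1)$, and put
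\[
S=\{i_r(\theta):1\le r\le k\}\cap[n],\qquad
T=\{i_r(2-\theta):1\le r\le k\}\cap[n-1].
\]
We claim that $(S,T)$ is always feasible. Property (i) and monotonicity give $\sigma_r\le\sigma_1$ for every $r$. Therefore
\begin{equation}
\label{eq:thresholds}
\sigma_1(i)>\theta\quad\text{for }i\in S,
\qquad
\sigma_1(j)>2-\theta\quad\text{for }j\in T.
\end{equation}
As $2-\theta>1$, condition (a) follows from property (ii).

Suppose that $i\in S$, $j\in T$ and $i+j\le n$. Then $1\le i\le n-j<n/2$, and \eqref{eq:thresholds} gives
\[
\sigma_1(n-j)+\sigma_1(j)\ge\sigma_1(i)+\sigma_1(j)>2,
\]
contrary to (ii). This proves (b).

Finally, $\theta<2-\theta$, so $i_r(\theta)\le i_r(2-\theta)$ for each $r$. Thus no $r$ satisfies both $i_r(2-\theta)\le t$ and $i_r(\theta)>t$. Each $r$ contributes at most $1$ to $h(t)$, and (c) follows.

Next we compute the expected profile. The numbers $\theta$ and $2-\theta$ are uniformly distributed on $(0,1)$ and $(1,2)$, and $\psi_i$ has slopes $s_i$ and $c_i$ on these two intervals. Hence
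\[
s_i\Pr\big(i_r(\theta)=i\big)+c_i\Pr\big(i_r(2-\theta)=i\big)=\psi_i(\sigma_r(i))-\psi_i(\sigma_r(i-1)).
\]
We sum this over $r$. The events $i_r(\theta)=i$ are disjoint for different $r$, and so are the events $i_r(2-\theta)=i$. Excluding $n$ from $T$ has no effect, because $c_n=0$. Using (iii), we obtain
\[
\mathbb{E}\,v(S,T)_i=\sum_{r=1}^k\Big(\psi_i(\sigma_r(i))-\psi_i(\sigma_r(i-1))\Big)\ge f_i
\qquad(1\le i\le n).
\]

The vector $\mathbb{E}\,v(S,T)$ belongs to $Q$. Deleting a level from both sets of a feasible pair shows that $Q$ is closed under replacing a coordinate by $0$. By convexity, $Q$ is also closed under lowering a coordinate to any nonnegative value. Therefore $f\in Q$.
\end{proof}

\section{The extreme points}
\label{sec:extreme}

It remains to decide which of the vectors $v(S,T)$ are extreme. The function $h$ in condition (c) satisfies
\begin{equation}
\label{eq:h}
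h(0)=\abs{S},\qquad h(t)-h(t-1)=\mathbf{1}_{t\in T}-\mathbf{1}_{t\in S}.
\end{equation}
In particular, $h$ increases only at the elements of $T\setminus S$. We will also use the fact that
\[
p_i:=\frac{s_i}{N_i}=\frac{[i]_q}{[n]_q}
\]
is strictly increasing in $i$, with $0<p_i<1$ for $1\le i<n$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:hull}, each extreme point equals $v=v(S,T)$ for some feasible pair $(S,T)$. We first show that such a pair yields an admissible triple.

If $S$ has an element which is at most $n/2$, put $b=n-\min S$. Otherwise put $b=\lfloor n/2\rfloor$. Call a level $j$ \emph{free} if $b<j<n$. By (a) and (b), all elements of $T$ are free. Moreover, adding free levels to $S$ or $T$ preserves (a) and (b). Set
\[
I=\{i\in S:i\le b\},\qquad J=T\setminus S,\qquad K=S\setminus I.
\]

We claim that every free level in $S$ belongs to $T$. Suppose that $j\in S\setminus T$ is free. By \eqref{eq:h} we have $h(j)=h(j-1)-1\le k-1$. We distinguish two cases.

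Assume first that no element of $J$ is larger than $j$. Then $h(t)\le k-1$ for all $t\ge j$, so $(S,T\cup\{j\})$ is feasible. The pair $(S\setminus\{j\},T)$ is feasible as well. The profiles of these two pairs agree with $v$ except in coordinate $j$, where they equal $N_j$ and $0$. Since $0<s_j<N_j$, the vector $v$ is not extreme, a contradiction.

In the other case, let $j'$ be the smallest element of $J$ larger than $j$. Then $h(t)\le k-1$ for $j\le t<j'$. Consider the three pairs
\[
\big(S,\,(T\setminus\{j'\})\cup\{j\}\big),\qquad
\big((S\setminus\{j\})\cup\{j'\},\,T\big),\qquad
\big(S\setminus\{j\},\,T\setminus\{j'\}\big).
\]
For each of the first two, the function $h$ is raised by $1$ on $j\le t<j'$ and is unchanged elsewhere. Thus all three pairs are feasible. Their profiles agree with $v$ outside the coordinates $j$ and $j'$, and in these coordinates they equal $(N_j,0)$, $(0,N_{j'})$ and $(0,0)$. But
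\[
(s_j,c_{j'})=p_j\,(N_j,0)+(1-p_{j'})\,(0,N_{j'})+(p_{j'}-p_j)\,(0,0),
\]
and the three coefficients are positive. Again $v$ is not extreme. This proves the claim.

It follows that $T=J\cup(K\setminus\{n\})$. Since $s_n=N_n$, the vector $v$ is the profile of $\h(I,J,K)$. Condition (c) for $t=0$ and $t=n-1$ gives
\[
\abs{I}+\abs{K}\le k\qquad\text{and}\qquad\abs{J}+\abs{K}\le k.
\]
Suppose that $J\ne\emptyset$ and $\abs{I}+\abs{K}<k$, and let $j=\min J$. By \eqref{eq:h} we have $h(t)\le h(0)\le k-1$ for all $t<j$. Hence both $(S\cup\{j\},T)$ and $(S,T\setminus\{j\})$ are feasible. Their profiles differ from $v$ only in coordinate $j$, where they equal $N_j$ and $0$. As $0<c_j<N_j$, this contradicts the choice of $v$. So if $J\ne\emptyset$, then $\abs{I}+\abs{K}=k$, and therefore $\abs{J}\le\abs{I}$. Together with the definition of $b$, this shows that $(I,J,K)$ is admissible.

Conversely, let $(I,J,K)$ be admissible, and let $v$ be the profile of $\h(I,J,K)$. Then $v=v(S,T)$, where $S=I\cup K$ and $T=J\cup(K\setminus\{n\})$. Conditions (a) and (b) are immediate. By \eqref{eq:h}, the function $h$ increases only on $J$ and decreases only on $I\cup\{n\}$. Every element of $I$ is smaller than every element of $J$. Thus
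\[
\max_t h(t)=\max\{h(0),h(n-1)\}=\max\{\abs{I}+\abs{K},\abs{J}+\abs{K}\}\le k.
\]
So $(S,T)$ is feasible, and $v\in P_q(n,k)$.

Suppose that $v$ is a convex combination, with positive coefficients, of vectors $v'=v(S',T')$ with $(S',T')$ feasible. By Lemma~\ref{lem:hull}, it suffices to show that each $v'$ equals $v$. Since $0\le v'_i\le N_i$, each $v'$ vanishes outside $I\cup J\cup K$ and equals $N_i$ at every $i\in K$. In particular, $K\subseteq S'$. If $I=\emptyset$, we are done.

Otherwise let $m=\min I$. By (a), each $v'_m$ is $0$ or $s_m$. Their average is $s_m$, so $m\in S'$ for every pair in the combination. Now (b) shows that $T'$ is disjoint from $I$. Hence $v'_i\in\{0,s_i\}$ for $i\in I$, and averaging again gives $v'_i=s_i$. Thus $I\cup K\subseteq S'$.

Finally, if $J\neq\emptyset$, then $\abs{I}+\abs{K}=k\ge\abs{S'}$, so $S'=I\cup K$. Then $v'_j\in\{0,c_j\}$ for $j\in J$, and averaging gives $v'_j=c_j$. Therefore $v'=v$.
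\end{proof}

\section{Maximum size and a Greene--Katona--Kleitman-type inequality}
\label{sec:applications}

In this section we use $s_i=0$ for $i\notin[n]$ and $c_j=0$ for $j\ge n$, in accordance with the definitions.

\begin{proof}[Proof of Theorem \ref{thm:size}]
Put $m_0=\lceil n/2\rceil$, and for $1\le m\le m_0$ define
\[
R(m)=\sum_{i=m}^{m+k-1}s_i+\sum_{j=n-m+1}^{n-m+k}c_j.
\]
Then $R(m_0)=M_q(n,k)$. This is the size of $\G(S,T)$ for
\[
S=\{m_0,\dots,m_0+k-1\}\cap[n],\qquad T=\{n-m_0+1,\dots,n-m_0+k\}\cap[n-1].
\]
This pair is feasible. Conditions (a) and (b) are clear. Condition (c) holds because, for every $t$, the set $T$ has no more elements up to $t$ than $S$ has, so that $h(t)\le\abs{S}\le k$. This proves the lower bound.

By Lemma~\ref{lem:hull}, it is enough to prove the upper bound for $\G(S,T)$ with $(S,T)$ feasible. The sequence $(s_i)$ is unimodal, symmetric about $(n+1)/2$, and nonincreasing for $i\ge m_0$. The sequence $(c_j)$ is nonincreasing for $j>n/2$, because
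\begin{equation}
\label{eq:ratio}
\frac{c_{j+1}}{c_j}=\frac{q[n-1-j]_q}{[j+1]_q}<\frac{[n-j]_q}{[j+1]_q}\qquad(j<n).
\end{equation}

Let $m'=\min(S\cup\{m_0\})$. All elements of $T$ are at least $n-m'+1$, by (a) and (b). Also $\abs{S}\le k$ and $\abs{T}\le k$, by (c). By unimodality, there is an $m$ with $m'\le m\le m_0$ such that
\[
\sum_{i\in S}s_i\le s_m+\dots+s_{m+k-1}.
\]
All elements of $T$ are at least $n-m+1>n/2$, so $\sum_{j\in T}c_j\le c_{n-m+1}+\dots+c_{n-m+k}$. Hence $\abs{\G(S,T)}\le R(m)$.

It remains to check that $R(m)\le R(m+1)$ for $1\le m<m_0$. We have
\[
R(m+1)-R(m)=s_{m+k}-s_m+c_{n-m}-c_{n-m+k}.
\]
If $q=1$, then $c_{n-m}=s_m$ and $c_{n-m+k}=s_{m-k}$. The difference equals $s_{m+k}-s_{m-k}$, which is nonnegative since $m<(n+1)/2$.

If $q\ge2$, then $s_m=q^{-(n-m)}c_{n-m}\le c_{n-m}/2$. Moreover $n-m\ge m+1$, so \eqref{eq:ratio} gives
\[
c_{n-m+k}\le c_{n-m+1}\le\frac{[m]_q}{[n-m+1]_q}\,c_{n-m}\le \frac{c_{n-m}}{2}.
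\]
The difference is again nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gkk}]
The family $\F$ is a union of $k$ intersecting antichains, so we may assume that $k=1$. The left side of the inequality is a linear function of the profile. By Theorem~\ref{thm:main}, it suffices to evaluate it at the extreme points listed there.

The empty family gives $0$, and a full level $j>n/2$ gives $1$. The star on a level $i\le n/2$ gives
\[
\frac{s_i}{N_{i-1}}=\frac{[n-i+1]_q}{[n]_q}=p_{n-i+1}\le1.
\]
If the co-star on a level $j\ge n-i+1$ is added to this star, the value becomes $p_{n-i+1}+1-p_j$, which is also at most $1$.
\end{proof}

\end{document}
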